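# Degree correlations in growing communities with log-normal connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reply networks of mailing lists have been reported to combine a log-normal degree tail with a decreasing mean neighbour degree $K_{nn}(k)$. The openness of these communities was proposed as the cause of the decrease. We determine $K_{nn}(k)$ for open communities that grow by nonlinear preferential attachment. For a broad class of sublinear rules, $kK_{nn}(k)$ is asymptotic to the number of pairs $(y,z)$ with $F(y)F(z)\ge F(k)$, where $F$ is the cumulative degree probability. This holds in a single network, simultaneously for all large degrees up to the maximum. If the limiting degree law is log-normal then, whatever the attachment rule, $K_{nn}(k)$ grows like $k^{\sqrt2-1}\sqrt{\log k}$, with an explicit constant. The exponent depends neither on the width of the log-normal law nor on the number of links per newcomer.

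## I. Introduction

Communities that form around mailing lists have no designed architecture, so their structure is a record of how they grew. Castellini and Romanelli [1] joined the author of each thread to those who answered it, in two Spanish-language lists. They found a degree tail of the form $k^{-\gamma\log k}$, with $\gamma$ depending on the list. They also found that $K_{nn}(k)$ decreases, in contrast with most social networks [2], and suggested that this happens because the lists are open societies.

The tail and the correlations were treated there as separate measurements. We prove that, in an open community whose growth is driven by degree, the first determines the second. For a log-normal tail the resulting correlations are strongly positive.

The rest of this section fixes the definitions and recalls what is known. Section II gives the model, the two theorems and their proofs.

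### A. Networks

Consider a network with $n$ vertices, of which $n_k$ have degree $k$. The **connectivity probability** $P(k)$ is the limit of $n_k/n$, and the **cumulative probability** is $F(k)=\sum_{k'>k}P(k')$. The **mean neighbour degree** [3] is

$$K_{nn}(k)=\frac1{k\,n_k}\sum_{v:\,d_v=k}\ \sum_{\text{edges }vu}d_u ,$$

where $d_u$ is the degree of $u$ and parallel edges count with multiplicity. A network is **assortative** when this function increases and **disassortative** when it decreases.

We write $K_{nn}(k)\simeq\psi(k)$ if, for every sequence $\kappa_n\to\infty$,

$$\max_{k\ge\kappa_n,\ n_k>0}\left|\frac{K_{nn}(k)}{\psi(k)}-1\right|\longrightarrow0\quad\text{in probability}.$$

No upper restriction is placed on $k$, so the statement includes degrees held by only one vertex.

In the **configuration model** with finite variance, $K_{nn}(k)\to\langle k^2\rangle/\langle k\rangle$ for each fixed $k$ [4]. For power laws with exponent between 2 and 3, erasing parallel edges makes $K_{nn}$ decrease at large $k$ [5].

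For **preferential attachment**, constant and affine rules were treated by rate equations in [6, 7]. The closest rigorous work is that of Krot and Ostroumova Prokhorenkova [8]. For affine rules with degree exponent above 3, they show that the expectation of $K_{nn}(k)$ grows like $\log k$. They also remark that real networks often show a power of $k$ instead. Hui and Wang [9] recently derived the logarithmic law from the local limit. Convergence at fixed $k$ under local convergence is proved in [10].

For nonlinear rules there are recurrences for the joint degree law [11], and simulations showing assortative mixing in the sublinear case [12]. Redner observed that rules of order $k/\log k$ give log-normal degrees (see [13]). We know of no earlier determination of the growth of $K_{nn}(k)$ for these rules.

## II. Application to growing mailing lists

Fix an integer $m\ge1$ and a function $f:\{0,1,\dots\}\to(0,\infty)$. The network $G_1$ consists of vertex 1 with $m$ loose half-edges, which count in its degree but lead to no neighbour.

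To form $G_{n+1}$, the newcomer $n+1$ opens a thread and receives $m$ answers, one after another. Each answer comes from a member $u\le n$ with probability proportional to $f(j_u)$. Here the **score** $j_u$ is the number of answers that $u$ has given so far. Each answer creates an edge between $u$ and the newcomer, so $d_u=m+j_u$. This is the nonlinear Barabási–Albert model.

We say that $f$ satisfies **(H)** if $f(j)\to\infty$ and one of the following holds:

- (i) $f$ is regularly varying with index $\rho\in[0,1)$;
- (ii) $j/f(j)\sim\ell(\log j)$, where $\ell$ is regularly varying with index $a>0$.

**Theorem 1.** *Assume (H). Then $n_k/n\to P(k)$ in probability for every $k$, where*

$$F(k)=\prod_{j=0}^{k-m}\frac{f(j)}{f(j)+\lambda}$$

*and $\lambda>0$ is fixed by the mean degree $2m$. Moreover,*

$$K_{nn}(k)\simeq\frac{\Psi(k)}k,\qquad \Psi(k)=\#\{(y,z)\in\{1,\dots,k\}^2:\ F(y)F(z)\ge F(k)\}.$$

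*In case (i), with $\alpha=1/(1-\rho)$, we have $\Psi(k)\sim k^2\,\Gamma(1+\alpha)^2/\Gamma(1+2\alpha)$. In case (ii), $\log\Psi(k)/\log k\to2^{a/(1+a)}$.*

The second theorem makes no assumption on the attachment rule.

**Theorem 2.** *Let $P$ be a probability law on $\{m,m+1,\dots\}$ of the form*

$$P(k)=\frac{U(k)}k\,e^{-\gamma(\log k-\mu)^2},$$

*with $\gamma>0$, $\mu\in\mathbb R$ and $U>0$ slowly varying. Let $f$ be any positive function for which $n_k/n\to P(k)$ in probability for every $k$. Then*

$$K_{nn}(k)\simeq 2^{-1/4}\,e^{(2-\sqrt2)\mu}\,\sqrt{\pi\log k}\;k^{\sqrt2-1}.$$

*Such an $f$ exists for every law of this form with mean $2m$.*

The tail $k^{-\gamma\log k}$ of [1] is the case $\mu=1/(2\gamma)$. The table compares the results with the known cases.

| Network | Degree tail | $K_{nn}(k)$ |
|---|---|---|
| Configuration model [4] | finite variance | constant (fixed $k$) |
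| Affine attachment [8, 9] | power law, exponent above 3 | of order $\log k$ |
| Theorem 2 | log-normal | of order $k^{\sqrt2-1}\sqrt{\log k}$ |
| Theorem 1 (ii) | $-\log F=(\log k)^{1+a+o(1)}$ | $k^{2^{a/(1+a)}-1+o(1)}$ |
| Theorem 1 (i) | $-\log F=k^{1-\rho+o(1)}$ | linear, e.g. $k/6$ for $\rho=1/2$ |

### A. Algorithm used for the growth in continuous time

We assume (H) until Section II C. The letters $c,C$ denote positive constants, and estimates involving $k$ are meant for large $k$. We use the uniform convergence, Karamata, Potter and inversion theorems for regularly varying functions [14, Ch. 1].

Put $f(x)=f(\lfloor x\rfloor)$ and

$$\Phi(x)=\int_0^x\frac{dy}{f(y)},\qquad g=\Phi^{-1},\qquad \tau(x)=\frac x{f(x)},$$

with $g(s)=0$ for $s<0$. The time scale $\Phi$ is that of Dereich and Mörters [15]. Let

$$A(T)=\operatorname{area}\{(y,z)\in[0,\infty)^2:\Phi(y)+\Phi(z)\le T\}=\int_0^\infty g(T-\Phi(y))\,dy,$$

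and $S(k)=A(\Phi(k))\le k^2$.

The role of $S$ can be seen from a continuum argument of the kind used in [7]. A member needs time about $\Phi(k)$ to reach score $k$, and meets its $y$th neighbour after time about $\Phi(y)$. That neighbour then has time to reach score $g(\Phi(k)-\Phi(y))$. Summing over $y$ gives $S(k)$. The proof must control the exceptions to this picture in all degree classes at once.

**Lemma 1.**

*(a) We have $\tau(k)\to\infty$, $\tau(k)\le2\Phi(k)$, $\Phi(k)/\log k\to\infty$ and $\sum_{j\le k}f(j)^{-2}=o(\tau(k))$. Also $\limsup\Phi(k)/\Phi(k^{1+\delta})<1$ for every $\delta>0$.*

*(b) $S(k)$ has the asymptotics stated for $\Psi(k)$ in Theorem 1.*

*(c) If $|u|\le\Phi(k)/2$, then $\big|\log\big(A(\Phi(k)+u)/S(k)\big)\big|\le C|u|/\tau(k)$.*

*Proof.* (a) Karamata's theorem gives $\Phi(k)\sim\tau(k)/(1-\rho)$ in case (i), and $\Phi(e^L)\sim L\ell(L)/(1+a)$ in case (ii). The sum of $f^{-2}$ is $o(\Phi(k))$ in case (i), because $f\to\infty$, and it is bounded in case (ii). All the claims follow.

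(b) In case (i), bounded convergence gives

$$\frac{S(k)}{k^2}\to\int_0^1(1-y^{1/\alpha})^\alpha\,dy=\frac{\Gamma(1+\alpha)^2}{\Gamma(1+2\alpha)}.$$

In case (ii), put $T=\Phi(k)$ and $p=1/(1+a)$. Then $g(xT)=k^{x^p+o(1)}$ for fixed $x>0$. For every integer $M\ge1$, comparison with rectangles gives

$$g(T/2)^2\le S(k)\le\sum_{i=1}^M g\Big(\frac{iT}M\Big)\,g\Big(\frac{(M+1-i)T}M\Big).$$

The lower bound has exponent $2^{1-p}$. By concavity of $x^p$, the upper bound has exponent at most $2^{1-p}(1+1/M)^p$. Let $M\to\infty$.

(c) For $s\in[\Phi(k)/4,2\Phi(k)]$, the ratio $g(s)/k$ in case (i), or $\log g(s)/\log k$ in case (ii), stays between two positive constants. Hence $\tau(g(s))\ge c\tau(k)$, and almost everywhere in this range

$$g'(s)=\frac{g(s)}{\tau(g(s))}\le\frac{Cg(s)}{\tau(k)}.$$

Since $A(T)=\int_0^Tg(T-s)g'(s)\,ds$, for $T\in[\Phi(k)/2,2\Phi(k)]$ we get

$$A'(T)=2\int_0^{T/2}g'(T-s)g'(s)\,ds\le \frac{CA(T)}{\tau(k)}.$$

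Integrating in $T$ proves (c). ∎

We now generate the network by the usual embedding in birth processes [16, 17]. Let $\xi$ be the pure birth process that starts at 0 and leaves state $j$ at rate $f(j)$. Let $T_j$ be the time at which it reaches $j$. Then $\mathbb ET_j=\Phi(j)$ and

$$\varphi_j:=\mathbb Ee^{-\lambda T_j}=\prod_{i<j}\frac{f(i)}{f(i)+\lambda},\qquad -\log\varphi_j\sim\lambda\Phi(j).$$

For every $\lambda>0$ the sequence $\varphi_j$ decays faster than any power. So there is a unique $\lambda$ with $\sum_{j\ge1}\varphi_j=m$, and we fix this value.

Take independent copies $\xi_1,\xi_2,\dots$ of $\xi$, with hitting times $T_{v,j}$. The construction is as follows.

1. Vertex 1 is born at time $\sigma_1=0$.
2. A vertex $v$ born at $\sigma_v$ has score $\xi_v(t-\sigma_v)$ at time $t\ge\sigma_v$.
3. The jumps of all the scores are taken in chronological order, in groups of $m$. Each group is the set of answers to the next newcomer, who is born at the last jump of the group.

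There is no explosion, because $f(j)\le C(j+1)$. By lack of memory, the network at time $\sigma_n$ has the law of $G_n$. Note that $\sigma_v$, and the authors of the answers to $v$, are determined by $\xi_1,\dots,\xi_{v-1}$.

Let $N(t)$ be the number of vertices born by time $t$.

**Lemma 2.**

*(a) $\mathbb EN(t)\le Ce^{\lambda t}$.*

*(b) Almost surely, $e^{-\lambda t}N(t)$ is bounded and bounded away from zero on $[0,\infty)$.*

*(c) The fraction of vertices of $G_n$ with score at least $j$ tends to $\varphi_j$ in probability.*

For $m=1$ this belongs to the theory of general branching processes [16, 18]. We adapt its martingale and renewal arguments to all $m$.

*Proof.* Put $h(j)=m^{-1}\sum_{l>j}\varphi_l/\varphi_j$. Then $h(0)=1$ and

$$f(j)\big(h(j+1)-h(j)+1/m\big)=\lambda h(j).$$

We claim that $c\le h(j)\le Cf(j)$. The first term of the sum gives the lower bound. For large $j$ we have $f\le3f(j)$ on $[j,2j]$. Therefore $\sum_{j<l\le2j}\varphi_l/\varphi_j\le3f(j)/\lambda$ and, since $\tau(j)\to\infty$, also $\varphi_{2j}/\varphi_j\le1/6$. Summing over dyadic blocks gives the upper bound.

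Let $H(t)$ be the sum of $h(j_v)$ over the vertices born by time $t$, plus $1/m$ times the number of jumps in the unfinished group. The scores add up to less than $mN$, so $cN\le H\le CN$.

A vertex with score $j$ jumps at rate $f(j)$, and its jump increases $H$ by $\lambda h(j)/f(j)\le C$. So the drift of $H$ lies between $\lambda(H-1)$ and $\lambda H$. This proves (a).

Since the jumps are bounded, $\log H$ has drift $\lambda+O(1/H)$, and its martingale part has quadratic variation rate $O(1/H)$. The mean time spent with $N=n$ is at most $C/n$, so

$$\mathbb E\int_0^\infty \frac{dt}{H(t)}\le C\sum_n n^{-2}<\infty.$$

Hence $\log H(t)-\lambda t$ converges almost surely, which proves (b).

For (c), put $\bar\xi(s)=\mathbb E\xi(s)$, and set $\xi=0$ at negative times. The bound $\mathbb P(T_j\le s)\le e^{\lambda s/2}\,\mathbb Ee^{-\lambda T_j/2}$ gives $\mathbb E\xi(s)^2\le Ce^{\lambda s/2}$. The terms of

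$$\sum_v\big[\xi_v(t-\sigma_v)-\bar\xi(t-\sigma_v)\big]$$

are martingale differences in $v$. By (a), this sum has variance at most $Ce^{\lambda t}$. The total number of jumps is $mN(t)+O(1)$. Thus $y(t)=e^{-\lambda t}N(t)$ satisfies

$$y=z+y*\nu,\qquad \nu(ds)=m^{-1}e^{-\lambda s}\,d\bar\xi(s),\qquad \mathbb E|z(t)|\le Ce^{-\lambda t/2}.$$

By the choice of $\lambda$, the measure $\nu$ is a probability. Its density $m^{-1}e^{-\lambda s}\mathbb Ef(\xi(s))$ is continuous and $O(e^{-\lambda s/2})$, hence directly Riemann integrable. The renewal density $u$ of such a law is bounded and has a finite limit [19, Ch. XI]. Therefore $y=z+z*u$ converges in $L^1$ to a random variable $W$, and $W>0$ by (b).

In the same way, the number of vertices with score at least $j$ at time $t$ differs from $\int N(t-s)\,\mathbb P(T_j\in ds)$ by a martingale sum of variance at most $\mathbb EN(t)$. After multiplication by $e^{-\lambda t}$, this number tends to $W\varphi_j$ in $L^1$.

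Both counts are monotone in $t$, so these limits hold in probability uniformly on windows of fixed length. By (b), $\sigma_n-\lambda^{-1}\log n$ is tight. We may therefore evaluate the ratio of the counts at $\sigma_n$. ∎

Part (c) is the first assertion of Theorem 1, with $F(k)=\varphi_{k-m+1}$.

Because $\xi_v$ is independent of $\sigma_v$, part (a) gives a counting inequality. For every nonnegative function $\beta$ of a path,

$$\mathbb E\sum_v\beta(\xi_v)\mathbf 1\{\sigma_v+T_{v,j}\le t\}\le Ce^{\lambda t}\,\mathbb E\big[\beta(\xi)e^{-\lambda T_j}\big].\tag{1}$$

### B. Analysis of the obtained networks

Let $V_k$ be the set of vertices with score $k$ in $G_n$. By Lemma 1(b), we can fix $\delta\in(0,1/2)$ with $S(k)\ge k^{1+2\delta}$. Fix $\eta\in(0,1/20)$ and put

$$j_0=\lceil(\log k)^4\rceil,\qquad J=\lceil k^{1+\delta}\rceil,\qquad\theta=\eta\,\tau(k).$$

Then $\Phi(j_0)=o(\theta)$. Indeed, in case (i) $\Phi(j_0)\le Cj_0$ while $\tau(k)=k^{1-\rho+o(1)}$. In case (ii) $\Phi(j_0)=(\log\log k)^{O(1)}$ while $\tau(k)=(\log k)^{a+o(1)}$.

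We write $\varepsilon_k$ for any quantity that is $O(k^{-B})$ for every $B$. It may depend on $\eta$, but not on $n$ or $t$.

Call a path **regular** if

$$|T_j-T_{j_0}-\Phi(j)+\Phi(j_0)|\le\theta\qquad\text{for all } j_0\le j\le J.$$

Call it **prompt** if $T_{j_0}\le\theta$.

Let $\tilde{\mathbb P}$ have density $e^{-\lambda T_k}/\varphi_k$ with respect to $\mathbb P$. Under $\tilde{\mathbb P}$ the holding times are still independent exponentials. Their rates are $f(j)+\lambda$ for $j<k$ and $f(j)$ for $j\ge k$.

**Lemma 3.** *Under both $\mathbb P$ and $\tilde{\mathbb P}$, a path is regular with probability $1-\varepsilon_k$.*

*Proof.* The change of measure moves the mean of $T_j-T_{j_0}$ by at most $\lambda\sum_{i<k}f(i)^{-2}=o(\theta)$.

Put $D=\sum_{j_0\le i<J}f(i)^{-2}$. We claim that $D(\log k)^2=o(\theta^2)$. In case (i), $D\le J^{\max(1-2\rho,0)+o(1)}$ and $\theta^2=k^{2-2\rho+o(1)}$. In case (ii), $D=O(j_0^{-3/4})=O((\log k)^{-3})$. This proves the claim in both cases.

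An exponential variable $X$ of rate $r$ satisfies $\mathbb Ee^{s(X-1/r)}\le e^{s^2/r^2}$ for $|s|\le r/2$. Take $s=\pm2B\log k/\theta$ with $B$ fixed. This is admissible because $s^2D\to0$. Chernoff's bound shows that $T_j-T_{j_0}$ differs from its mean by more than $\theta/2$ with probability at most $3k^{-B}$. Sum over $j\le J$. ∎

For a regular path, and all $j\le J$,

$$T_j\ge\Phi(j)-2\theta,\qquad\text{and}\qquad T_j\le\Phi(j)+2\theta\ \text{ if the path is also prompt}.\tag{2}$$

Fix a vertex $v$, and let $w_i$ be the newcomer who receives the $i$th answer of $v$. The group containing that answer is complete, at the latest, after $m-1$ further jumps of $v$. Hence

$$\sigma_v+T_{v,i}\le\sigma_{w_i}\le\sigma_v+T_{v,i+m-1},\qquad v<w_i<w_{i+m}.\tag{3}$$

Put $b_i=g(\Phi(k)-\Phi(i)-5\theta)\le k$. Call $v$ **good** if the paths of $v,w_1,\dots,w_k$ are regular and

$$\sum_{i=j_0}^kb_i\,\mathbf 1\{\xi_{w_i}\text{ is not prompt}\}\le\eta S(k).$$

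Otherwise call it **bad**. This property depends on $k$ but not on $n$.

Let $Y_v=\sum_{\text{edges }vu}\big(m+\min(j_u,J)\big)$ be the truncated sum of the neighbour degrees of $v$ in $G_n$.

**Lemma 4.**

*(a) If $v\in V_k$ is good, then $|Y_v-S(k)|\le C\eta S(k)$, with $C$ independent of $\eta$.*

*(b) Let $B_k(t)$ be the number of bad vertices that reach score $k$ by time $t$. Then $\mathbb EB_k(t)\le\varepsilon_ke^{\lambda t}\varphi_k$.*

*Proof.* (a) Since $v\in V_k$, we have $T_{v,k}\le\sigma_n-\sigma_v<T_{v,k+1}$. Combine this with (3), the regularity of $v$, and $\theta\to\infty$. For $j_0\le i\le k$, the age of $w_i$ then satisfies

$$\big|\sigma_n-\sigma_{w_i}-\Phi(k)+\Phi(i)\big|\le3\theta .$$

By (2), the truncated score of $w_i$ is at most $g(\Phi(k)-\Phi(i)+5\theta)$. If $w_i$ is prompt, its truncated score is at least $\lfloor b_i\rfloor$.

There are at most $m+j_0$ other edges at $v$, each contributing at most $m+J$. Comparing monotone sums with integrals, we obtain

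$$A(\Phi(k)-5\theta)-j_0k-\eta S(k)\ \le\ Y_v\ \le\ A(\Phi(k)+5\theta)+mk+(m+j_0)(m+J).$$

The terms $j_0k$, $mk$ and $(m+j_0)(m+J)$ are $o(S(k))$ by the choice of $\delta$. Lemma 1(c) now gives (a).

(b) The event $\{w_i=w\}$ is determined by $\xi_1,\dots,\xi_{w-1}$. By (3), the indices $w_i$ increase strictly along each residue class of $i$ modulo $m$. By optional skipping, their paths along one class are independent copies of $\xi$, independent of $\xi_1,\dots,\xi_v$.

Condition on $\xi_1,\dots,\xi_v$. By Lemma 3, the paths of $w_1,\dots,w_k$ are all regular with probability $1-\varepsilon_k$. Each fails to be prompt with probability $p\le\Phi(j_0)/\theta=o(1)$.

Let $Z$ be the contribution of one residue class to the sum in the definition of a good vertex. Since $b_i\le k$ and $\sum_{i\ge1} b_i\le S(k)$, we have $\mathbb Ee^{Z/k}\le e^{2pS(k)/k}$. Therefore

$$\mathbb P\big(Z>\eta S(k)/m\big)\le e^{-(\eta/m-2p)S(k)/k}=\varepsilon_k .$$

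So the conditional probability that $v$ is bad is at most $\beta(\xi_v)$, where $\beta=\mathbf 1\{\text{not regular}\}+\varepsilon_k$. Apply (1) with $j=k$, and use $\mathbb E[\beta e^{-\lambda T_k}]=\varphi_k\tilde{\mathbb E}\beta$ together with Lemma 3. ∎

Next we bound the effect of the truncation. Let $\Lambda_k(t)$ be the sum of $(m+j_u)^2$ over the vertices whose score exceeds $J$ at time $t$. By Lemma 1(a), $\varphi_j/\varphi_k\le e^{-c\Phi(j)}$ for $j>J$. Then (1) gives

$$\mathbb E\Lambda_k(t)\le Ce^{\lambda t}\sum_{j>J}(m+j)^2\varphi_j\le\varepsilon_ke^{\lambda t}\varphi_k.\tag{4}$$

It remains to show that an occupied class is never much smaller than $n\varphi_k$. For $M>1$, let $\Omega_M$ be the event that $M^{-1}\le e^{-\lambda t}N(t)\le M$ for all $t\ge0$. By Lemma 2(b), $\mathbb P(\Omega_M)\to1$ as $M\to\infty$. On $\Omega_M$ we have $\sigma_n\in[t_-,t_+]$, where $t_\pm=\lambda^{-1}(\log n\pm\log M)$.

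**Lemma 5.** *Fix $M$ and let $\kappa_n\to\infty$. On $\Omega_M$, outside an event of probability $o(1)$, every nonempty $V_k$ with $k\ge\kappa_n$ satisfies $|V_k|\ge n\varphi_k/k^3$.*

*Proof.* We may assume $n\varphi_k\ge k^3$, since otherwise $|V_k|\ge1$ suffices. Constants in this proof may depend on $M$.

Let $q(s)=\mathbb P(T_k\le s,\ T_{k+1}>s+1/k)$. Since $f(k)=o(k)$,

$$\int_0^\infty\lambda e^{-\lambda s}q(s)\,ds=e^{-f(k)/k}\frac{\lambda\varphi_k}{\lambda+f(k)}\ge\frac{\varphi_k}{2k}.$$

A path can wait at 0 for a time $u$ and then start afresh. Hence $q(s+u)\ge e^{-f(0)u}q(s)$ for $u\ge0$.

Choose $r$ with $e^{\lambda r}=2M^2$. On $\Omega_M$ we have $N(x)-N(x-r)\ge e^{\lambda x}/(2M)$ for $x\ge r$. So, for $0\le s\le t-r$, at least $e^{\lambda(t-s)}/(2M)$ vertices have age in $[s,s+r)$ at time $t$.

Put $Q(t)=\sum_vq(t-\sigma_v)$. Integrating over $s$ counts each vertex for a length at most $r$. For $t\in[t_-,t_+]$ this gives

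$$Q(t)\ge c\int_0^{t-r}e^{\lambda(t-s)}q(s)\,ds\ge c\Big(\frac{e^{\lambda t}\varphi_k}{2k}-e^{\lambda r}\Big)\ge2x_k,\qquad x_k:=\frac{n\varphi_k}{k^2}\ge k.$$

Let $I(t)$ be the number of vertices that have score $k$ throughout $[t,t+1/k]$. The indicator of $v$ has conditional mean $q(t-\sigma_v)$ given $\xi_1,\dots,\xi_{v-1}$. The exponential supermartingale for such indicators gives $\mathbb Ee^{-I(t)+(1-1/e)Q(t)}\le1$. Hence

$$\mathbb P\big(I(t)<x_k,\ \Omega_M\big)\le e^{-x_k/4}\le e^{-k/4}.$$

Cover $[t_-,t_+]$ by $O(k)$ intervals of length $1/k$. One of them contains $\sigma_n$. The total failure probability is at most $\sum_{k\ge\kappa_n}Cke^{-k/4}=o(1)$. ∎

*Proof of Theorem 1.* A bad vertex of $V_k$ satisfies $|Y_v-S(k)|\le k^3$. The truncation removes at most $\Lambda_k(\sigma_n)$ in total, since a vertex $u$ lies on at most $d_u$ edges. Both $B_k$ and $\Lambda_k$ are nondecreasing in time. On $\Omega_M$, Lemma 4(a) therefore gives

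$$\Big|\sum_{v\in V_k}\sum_{\text{edges }vu}d_u-|V_k|S(k)\Big|\le C\eta|V_k|S(k)+X_k,\qquad X_k=k^3B_k(t_+)+\Lambda_k(t_+).$$

By Lemma 4(b) and (4), $\mathbb EX_k\le M\varepsilon_kn\varphi_k$. Markov's inequality yields

$$\mathbb P\big(X_k>n\varphi_k/k^3\text{ for some }k\ge\kappa_n\big)\le M\sum_{k\ge\kappa_n}k^3\varepsilon_k\to0 .$$

Combine this with Lemma 5. On $\Omega_M$, outside an event of probability $o(1)$, we get $X_k\le|V_k|$ for all occupied classes with $k\ge\kappa_n$. For all these classes at once,

$$|(k+m)K_{nn}(k+m)-S(k)|\le C\eta S(k)+1 .$$

Lemma 1(c) gives $S(k+m)\sim S(k)$. Since $M$ and $\eta$ are arbitrary,

$$K_{nn}(k)\simeq S(k)/k.\tag{5}$$

Finally, uniformly for $1\le y\le k$,

$$-\log F(y)=\lambda\Phi(y)+O\Big(1+\sum_{j\le k}f(j)^{-2}\Big)=\lambda\Phi(y)+o(\tau(k)).$$

Comparing lattice points with areas gives

$$A\big(\Phi(k)-o(\tau(k))\big)-2k\le\Psi(k)\le A\big(\Phi(k)+o(\tau(k))\big).$$

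By Lemma 1(b) and (c), $\Psi(k)\sim S(k)$, and the theorem follows. ∎

### C. Analysis of the log-normal tail

*Proof of Theorem 2.* Put $p_j=P(j+m)$ and $\bar p_j=\sum_{l\ge j}p_l$.

*The law determines the rule.* The relation we need is the calibration formula of [11]. We derive it here for arbitrary $f$.

The number of answers in $G_n$ whose author had score $j$ when answering equals the number of vertices with score above $j$. This number is $n\bar p_{j+1}+o(n)$ in probability.

Let $\pi_j(e)$ be the conditional probability, given the past, that the $e$th answer has an author with score $j$. By the law of large numbers for bounded martingale differences, the same number is $\sum_e\pi_j(e)+o(n)$.

Put $c_j=f(j)p_j/(f(0)p_0)$. The degree frequencies converge, so $\pi_j(e)-c_j\pi_0(e)\to0$ in probability as $e\to\infty$. This difference is bounded, so it also tends to zero in $L^1$. Summing over $e$ gives $\bar p_{j+1}=c_j\bar p_1$. Multiplying $f$ by a constant does not change the model, so we may take

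$$f(j)=\bar p_{j+1}/p_j.\tag{6}$$

*The rule satisfies (H).* Write $L=\log k$. For fixed $u>0$,

$$P(k+\lceil uk/L\rceil)/P(k)\to e^{-2\gamma u}.$$

By Potter's bound, this ratio is at most $2(1+u/L)^{-\gamma L}\le2(1+\gamma u/2)^{-2}$ for large $k$. Dominated convergence gives $F(k)/P(k)\sim k/(2\gamma L)$. Thus $f(j)\sim j/(2\gamma\log j)$, which is case (ii) with $a=1$. In particular, (5) holds.

Conversely, suppose $P$ has mean $2m$ and define $f$ by (6). With $\lambda=1$ we get $\varphi_j=\bar p_j$ and $\sum_{j\ge1}\varphi_j=m$. Lemma 2(c) shows that $P$ is the limiting law, which proves the existence statement.

*Evaluation of $S(k)$.* By (6), $-\log\bar p_k=\sum_{j<k}\log(1+1/f(j))$. Since $\sum f(j)^{-2}<\infty$ and $\log U(k)=o(\log k)$,

$$\Phi(k)=-\log\bar p_k+O(1)=\gamma(\log k-\mu+o(1))^2.$$

Inverting gives $g(s)=e^{\mu+\sqrt{s/\gamma}+o(1)}$ as $s\to\infty$.

Put $R=\sqrt{\Phi(k)/\gamma}=\log k-\mu+o(1)$, and substitute $y=e^{\mu+x}$ in $S(k)=\int_0^kg(\Phi(k)-\Phi(y))\,dy$. The range $x<R/20$ contributes at most $k^{21/20+o(1)}$. The range $x>19R/20$ contributes at most $k^{1+\sqrt{39}/20+o(1)}$. Both are $o(k^{\sqrt2})$.

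On the remaining range, an error $o(1)$ in $x$ changes $\sqrt{R^2-x^2}$ by $o(1)$, uniformly. That range therefore contributes

$$(1+o(1))\,e^{2\mu}\int_{R/20}^{19R/20}e^{x+\sqrt{R^2-x^2}}\,dx .$$

The exponent attains its maximum $\sqrt2R$ at $x=R/\sqrt2$, where its second derivative is $-2\sqrt2/R$. Laplace's method gives

$$S(k)\sim e^{2\mu}e^{\sqrt2R}\sqrt{\pi R/\sqrt2}\sim2^{-1/4}e^{(2-\sqrt2)\mu}\sqrt{\pi\log k}\;k^{\sqrt2}.$$

Substituting in (5) completes the proof. ∎

The location of the maximum explains the exponent. The neighbour sum of a hub of degree $k$ is carried by its first $k^{1/\sqrt2+o(1)}$ neighbours, which have had time to reach degrees of the same order.

## III. Conclusions

For the sublinear rules in (H), the cumulative probability determines the neighbour degrees of the hubs through a formula with no adjustable parameter. The formula is valid up to the largest degree in the network. These rules realize $K_{nn}(k)=k^{\nu+o(1)}$ for every $\nu\in(0,1]$, and a log-normal degree law forces $\nu=\sqrt2-1$.

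This bears on the explanation proposed in [1]. Different topics may change $\gamma$, but in this model they cannot change the exponent of $K_{nn}$. Openness combined with degree-driven answering makes the hubs of a large log-normal community assortative, while the configuration model with the same degree law is neutral at every fixed degree.

Our results are asymptotic, and we have not reanalysed the data of [1]. The decrease measured there must come from finite size or from effects outside the model, such as departures, differences of role, or threads opened by established members.
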